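# Time dependent orbifolds: backreaction in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gravitational field of massive matter is analyzed, to first order in Newton's constant, on all orbifolds of Minkowski space whose identifications are spacelike and do not accumulate. With at least two non-compact dimensions, the field is smooth if and only if the orbifold is stationary. On every time dependent orbifold it is singular along a null hyperplane, however light the matter and however many dimensions are non-compact. For the ten-dimensional null brane, three derivatives of the curvature are continuous and the fourth diverges logarithmically.

## 1. INTRODUCTION

In this paper I ask what happens when a little matter is added to a time dependent orbifold of flat space. On the covering space the matter has infinitely many images, with ever larger relative boosts, and their gravitational fields add up. Section 5.1 of the survey [1] records the standard answer: such orbifolds tend to be unstable, but the instability can be avoided if enough dimensions are non-compact.

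The basic example is the null brane [2], the quotient by a null rotation combined with a shift. Without the shift the orbifold is singular and unstable [3,4,5]. With it, Horowitz and Polchinski [4] compared the Schwarzschild radius of a chain of images with its length, and found no singularity for a large shift if $D>5$. Fabinger and McGreevy [6] argued that in ten dimensions the backreaction of a particle can be made arbitrarily small. Liu, Moore and Seiberg [7] concluded from tree amplitudes that perturbation theory seems consistent with enough non-compact dimensions. These arguments concern collapse or scattering, and I know of no determination of the regularity of the field itself.

I will show that extra dimensions weaken the singularity but never remove it. The next four sections contain (1) a normal form for the orbifolds, (2) the main theorem and the convergence of the sum over images, (3) the computation of the singularity, and (4) the application to the null brane.

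All results are in linearized gravity with massive sources. I do not prove nonlinear stability or instability. Background may be found in [8], and later work on the singular orbifolds in [9].

## 2. TIME DEPENDENT ORBIFOLDS

We take $D\ge4$, $N=D-2$ and $ds^2=-2dx^+dx^-+dx^2$ with $x\in\mathbb R^N$.

Call a subgroup $\Gamma$ of the orthochronous Poincaré group *admissible* if, at every point $X$, the intervals
$$\sigma_\gamma(X)=(\gamma X-X)^2$$
are non-negative and only finitely many lie below any given bound. Thus every point sees finitely many winding sectors below any given length. Euclidean orbifolds and null branes are admissible. Boost orbifolds and the unshifted null rotation are not.

We call $\Gamma$ *stationary* if it commutes with a timelike translation, and *time dependent* otherwise.

### 2.1. a normal form

The following is a variant of the classification of strictly causal flat manifolds by Gichev and Morozov [10]. Our hypotheses differ, so we include a proof.

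**Lemma.** *An admissible $\Gamma$ has a subgroup $\{\gamma_\theta\}\cong\mathbb Z^k$ of finite index. If $\Gamma$ is time dependent, the subgroup and the coordinates can be chosen so that $\gamma_\theta$ fixes $x^+$ and acts by*
$$x\to O_\theta x+a+bx^+,\qquad x^-\to x^-+b\cdot x+\tfrac12|b|^2x^++\tfrac12a\cdot b+\zeta. \tag{1}$$
*Here $a=A\theta$, $b=B\theta$ and $\zeta$ are linear in $\theta$, and the rotations $O_\theta$ fix the ranges of $A$ and $B$ pointwise. Moreover $A^TB$ is symmetric, $A+sB$ is injective for every real $s$, and $B\neq0$.*

*Proof.* Let $\Lambda_\gamma$ be the linear part of $\gamma$. Since $\sigma_\gamma\ge0$, the range of $\Lambda_\gamma-1$ contains no timelike vector, so $\Lambda_\gamma$ is not loxodromic. A group of isometries of hyperbolic space without loxodromic elements fixes a point of the space or of its boundary [11]. Hence the $\Lambda_\gamma$ fix a timelike vector or a null ray. In the latter case they fix the ray pointwise, since a rescaling would be loxodromic.

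In the stationary case, $\Gamma$ acts on the orthogonal $\mathbb R^{D-1}$ by Euclidean motions with squared displacement at least $\sigma_\gamma$. This action is proper, so Bieberbach's theorem [12] gives a subgroup $\mathbb Z^k$ of finite index. Shrinking it, we may assume that its rotation parts are dense in a torus. Let $V$ be the orthogonal complement of their common fixed space. Some element $\gamma_*$ has a rotation part with no fixed vector in $V$. After a change of origin $\gamma_*$ has no translation along $V$, and neither does any element commuting with it. Thus
$$\gamma_\theta X=O_\theta X+c(\theta),$$
with $c$ linear. The quadratic form $c(\theta)^2$ tends to infinity on $\mathbb Z^k$, so it is positive definite.

In the time dependent case, let the fixed null vector be $\partial_-$. Then $\gamma$ shifts $x^+$ by a constant $\tau_\gamma$ and maps $x\to Ox+a+bx^+$. It acts on velocities $v=u_\perp/u^+$ by $v\to Ov+b$. A common fixed velocity would make $\Gamma$ stationary.

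If $\tau_\gamma\ne0$, then $\gamma$ itself fixes a velocity. Otherwise $b$ has a component $b_0\neq0$ in the fixed space of $O$, and at $x^\pm=0$, $x=yb_0$ we get $\sigma_\gamma=\text{const}-2\tau_\gamma y|b_0|^2$, which takes negative values.

The subgroup $\Gamma_1=\ker\tau$ acts on the transverse space at each $x^+=s$ with squared displacement $\sigma_\gamma$, hence properly. As before it contains a subgroup $\mathbb Z^k$ of finite index whose rotations are dense in a torus. We take it to be characteristic, by intersecting all subgroups of the same index. A translation and a null rotation remove the $V$ components of $a$ and $b$, first for $\gamma_*$ and then for all $\theta$. Commutativity now says that $A^TB$ is symmetric, and the group law gives (1). At $x=0$ we have $\sigma_{\gamma_\theta}=|(A+sB)\theta|^2$, so $A+sB$ is injective.

Suppose $B=0$. Then $\Gamma_1$ has a finite orbit of velocities, and therefore a non-empty affine space of fixed ones. The abelian group $\Gamma/\Gamma_1$ acts on this space. Each element has a fixed point there, obtained by orthogonal projection. Commuting Euclidean motions with fixed points have a common one, so $\Gamma$ would be stationary. Hence $B\ne0$.

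Finally, suppose some $\tau_\gamma\neq0$. Conjugation by $\gamma$ acts on $\theta$ by a matrix in $GL(k,\mathbb Z)$ and preserves minimal displacements. The polynomial $\det\,(A+sB)^T(A+sB)$ is then periodic, hence constant. In a real basis with $A^TA=1$ it equals
$$\det[(1+sS)^2+s^2W],\qquad S=A^TB,\quad W=B^TB-S^2\ge0.$$
This is at least $\det(1+sS)^2$, so $S=0$, and then $W=0$. This contradicts $B\neq0$. Thus $\Gamma=\Gamma_1$. ∎

We write $d=D-k$ for the number of non-compact dimensions.

### 2.2. the horizon

Let $\Gamma$ be time dependent. The quadratic form $a\cdot b+s|b|^2$ descends to $\mathbb R^k/\ker B$, where it is negative definite for $s\ll0$. Choose the origin of $x^+$ at the first $s$ where it degenerates. We can then write $\theta=(\eta,w)$, with $\eta\in E=\ker A^TB$ and $w\in\mathbb R^q$, so that $a\cdot b=-|w|^2$. We normalize $d\eta$ by $d\theta=d\eta\,dw$.

By construction $BE\ne0$. Fix a unit vector $e\in BE$. It is orthogonal to the range of $A$, and in particular $d\ge3$. Define
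$$H=\{x^+=0\},\qquad \nu=d-5+\frac q2,\qquad p=\max(0,\lceil\nu\rceil). \tag{2}$$

For $X$ and $Z$ in compact sets, (1) gives
$$(X-\gamma_\theta Z)^2=|a+bx^+|^2-(x^+-z^+)\big(x^+|b|^2-|w|^2\big)+O(1+|\theta|). \tag{3}$$
A causal signal from $\gamma_\theta Z$ to $X$ requires $z^+\le x^+$. The quadratic part of (3) is then positive definite for $x^+\le\delta$, where $\delta>0$ depends on the compact sets. So only finitely many images of $Z$ can influence such an $X$.

If $x^+>0$ and $z^+$ is sufficiently negative, infinitely many images can. In this sense $H$ is a Cauchy horizon. This causal structure is known; see [7,10].

## 3. THE FIELD OF THE IMAGES

As a source we take freely moving massive matter, described by a non-zero, finite, positive measure $dm$ of compact support on the space of timelike lines. We assume that its stress tensor is smooth, as for a ball of dust. Point masses can be treated in the same way, away from their world lines. Interactions are included in section 3.3.

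The retarded field on the orbifold is the sum of the retarded fields of the images. The sum of the metrics can diverge for gauge reasons [4], so we sum the gauge invariant linearized Riemann tensors,
$$\mathcal R=\sum_{\gamma\in\Gamma}\mathcal R_\gamma . \tag{4}$$

**Theorem.** *Let $\Gamma$ be admissible.*

1. *If $\Gamma$ is stationary and $d\ge2$, then (4) converges to a smooth tensor.*
2. *If $\Gamma$ is time dependent, then (4) converges to a smooth tensor for $x^+<0$. Its derivatives of order less than $\nu$ extend continuously to $H$. If $d\ge6$, it converges everywhere and $\mathcal R\in C^{d-6}$.*
3. *If $\Gamma$ is time dependent and $d$ is odd or equal to $4$, then $\partial_+^p\mathcal R_{+e+e}$ is unbounded as $x^+\uparrow0$. This holds for all $x^-$ and an open dense set of $x$.*
4. *If $\Gamma$ is time dependent and $d\ge6$ is even, then $\mathcal R$ is not $C^p$ near any point of $H$.*

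By part 2, the order $p$ is optimal in part 3, and in part 4 when $q=0$. In part 3 the divergence occurs before the horizon is reached, so no choice of data beyond it can help.

For the proof we may assume $\Gamma=\{\gamma_\theta\}$, by including finitely many images in the source. Below, $X$ ranges over a compact set, and the constants in $\lesssim$ do not depend on $\theta$ or on the particle.

### 3.1. a single particle

A particle of unit mass and velocity $u$ produces
$$h_{\mu\nu}=\phi\,\Big(u_\mu u_\nu+\frac{\eta_{\mu\nu}}{N}\Big),\qquad \phi=\frac{16\pi G}{(D-3)\,\Omega_{D-2}\,r^{D-3}}.$$
Here $\Omega_{D-2}$ is the volume of the unit sphere, $r^2=Y^2+(u\cdot Y)^2$, and $Y$ is the displacement from any point of the world line.

We need $\mathcal R(\ell,e,\ell,e)$ for $\ell=\partial_+$. Adding a multiple of $\ell$ to $e$ does not change it, so we arrange $u\cdot e=0$. Write $\ell=u^-(u+\hat n)$, with $\hat n$ a unit vector orthogonal to $u$. Then
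$$\mathcal R(\ell,e,\ell,e)=-\tfrac12(u^-)^2\big(\partial_e^2+N^{-1}\partial_{\hat n}^2\big)\phi .$$
Carrying out the derivatives gives
$$\mathcal R_{+e+e}=\alpha\,(u^-)^2\,\frac{|\rho|^2-N(\rho\cdot e)^2}{r^{D+1}},\qquad \rho=Y_\perp-\frac{Y^-}{u^-}u_\perp, \tag{5}$$
where $\alpha=8\pi G(D-1)/(N\Omega_{D-2})$.

Now let $\Gamma$ be time dependent, and let the particle cross $H$ at $(0,z^-,z)$. Put $s=x^+$ and $v=u_\perp/u^+$. For the image $\theta$,
$$u_{\theta\perp}=O_\theta u_\perp+bu^+,\qquad u_\theta^-=u^-+b\cdot u_\perp+\tfrac12|b|^2u^+,$$
$$Y_\perp=x-O_\theta z-a,\qquad Y^-=x^--z^--b\cdot z-\zeta+\tfrac12|w|^2 .$$
To compute $r$, move the base point along the world line until $Y^+=0$. This gives
$$r^2=|a+sb+O(1)|^2+(u^+)^2\Big[\tfrac12\big(s|b|^2-|w|^2\big)-\lambda(\theta)+s\,b\cdot v+O(1)\Big]^2, \tag{6}$$
where
$$\lambda(\theta)=b\cdot x+\zeta-a\cdot v$$
is linear in $\theta$. The $O(1)$ terms are affine in $s$ with bounded coefficients.

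### 3.2. convergence

The $j$-th derivatives of the curvature of the original particle are $O(r^{1-D-j})$. The Lorentz transformation in (1) has norm $O(1+|b|^2)$ on vectors. The same bound holds on bivectors, because a boost of rapidity $\chi$ has eigenvalues $e^{\pm\chi}$ and $1$ in both representations.

Together with (6) and the injectivity of $A+sB$, this gives, for $|\theta|$ above some $\theta_0$,
$$|\partial^j\mathcal R_\theta|\lesssim(1+|b|)^{4+2j}\,r^{1-D-j},\qquad r\gtrsim|\theta|+\big|\,s|b|^2-|w|^2\big| . \tag{7}$$
The finitely many remaining terms are smooth. Part 2 follows from three uses of (7).

- For any $s$, the summand is $O(|\theta|^{5-D+j})$. This is summable if $j<d-5$.
- For $s\le0$ and $j<\nu$, it is $O\big((|\eta|+|w|^2)^{5-D+j}\big)$. There are $O(M^{k-q/2})$ lattice points with $|\eta|+|w|^2\le M$, so this is summable.
- For $s\le-\delta<0$ and any $j$, it is $O\big((|\theta|+|b|^2)^{3-D}\big)$. There are $O(M^{k-1/2})$ lattice points with $|\theta|+|b|^2\le M$. Since $d\ge3$, this is summable.

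In the stationary case the linear parts are bounded, and $r^2\ge Y^2\gtrsim|\theta|^2$ because $c(\theta)^2$ is positive definite. The summand is $O(|\theta|^{1-D-j})$, which proves part 1.

### 3.3. interacting matter

Suppose that the matter is free in the far past and interacts later. More precisely, let its stress tensor differ from the free one by a smooth conserved tensor supported in the causal future of a compact set. The change in its retarded field is smooth and is supported in the same causal future.

By (3), only finitely many images of this change reach a neighborhood of any point with $x^+\le0$. Hence parts 2–4 continue to hold for $x^+\le0$ and near $H$. The singularity depends only on the incoming matter.

## 4. THE SINGULARITY

Each image produces a thin layer of curvature, where the square bracket in (6) is $O(|\theta|)$. Infinitely many of these layers pile up on $H$. At a distance $\epsilon$ from $H$ the important images have $\eta\sim1/\epsilon$ and $w\sim1/\sqrt\epsilon$, and their sum becomes an integral. We now make this precise.

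### 4.1. a scaling limit

Fix $x^-$ and $x$, and let $f(s)=\mathcal R_{+e+e}(s,x^-,x)$. Fix an integer $j\ge0$ with $j>\nu$. Put
$$s=\epsilon t,\qquad \eta=\eta'/\epsilon,\qquad w=w'/\sqrt\epsilon,\qquad \theta'=(\eta',w'),\qquad |t|\le1 .$$
Let $F_\epsilon(t,\theta')$ be $\epsilon^{5-D}$ times (5), evaluated for the image $\theta$. Then
$$\epsilon^{-\nu}f(\epsilon t)=\epsilon^{k-q/2}\sum_\theta\int dm\,F_\epsilon(t,\theta').$$
The prefactor is the volume of a lattice cell in $\theta'$, so this is a Riemann sum. The terms with $|\theta|\le\theta_0$ contribute $O(\epsilon^{j-\nu})$ to its $j$-th derivative in $t$, and we drop them.

Wherever $B\eta'\ne0$, which is almost everywhere, we have $\epsilon^2u_\theta^-\to\frac12u^+|B\eta'|^2$. Also $Y^-=O(1/\epsilon)$ and $u_{\theta\perp}/u_\theta^-=O(\epsilon)$, so $\epsilon\rho\to-A\eta'$. This limit is orthogonal to $e$. Thus (5) and (6) give
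$$F_\epsilon\to F_0=\frac{\alpha\,(u^+)^2\,|B\eta'|^4\,|A\eta'|^2}{4\,\big(|A\eta'|^2+(u^+y)^2\big)^{(D+1)/2}},\qquad y=\tfrac12t|B\eta'|^2-\tfrac12|w'|^2-\lambda(\eta'). \tag{8}$$
The convergence is locally uniform. It includes all $t$ derivatives, since only $r^2$ depends on $t$, and it does so quadratically. The rotations $O_\theta$ have dropped out.

To pass to the limit in the sum we need majorants. Set $\beta=\epsilon|b|$ and $r'=\epsilon r$. Then (7) reads
$$|\partial_t^jF_\epsilon|\lesssim(\epsilon+\beta)^{4+2j}\,r'^{\,1-D-j},\qquad r'\gtrsim\epsilon|\theta|+\big|t\beta^2-|w'|^2\big|.$$
We also have $\epsilon+\beta+|\eta'|\lesssim\epsilon|\theta|$ and $\big|\beta-|B\eta'|\big|\lesssim\sqrt\epsilon\,|w'|$. There are three regions.

1. Let $|\theta'|\le1$. Then $\beta^2\lesssim\beta\lesssim r'$, so $r'\gtrsim|\eta'|+|w'|^2$. Since $\epsilon+\beta\lesssim\min(1,r')$,
$$|\partial_t^jF_\epsilon|\lesssim1+(|\eta'|+|w'|^2)^{5-D+j}.$$
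This is integrable because $j>\nu$.

2. Let $|\theta'|\ge1$, and either $t=-1$ or $|w'|^2\ge2\beta^2$. Then $r'\gtrsim\epsilon|\theta|+\beta^2+|w'|^2$. Hence $F_\epsilon$ and its $j$-th derivative are both
$$O\big((|\eta'|+|B\eta'|^2+|w'|^2)^{3-D}\big).$$
This is integrable because $d\ge3$ and $B\neq0$.

3. Let $|\theta'|\ge1$ and $|w'|^2<2\beta^2$. For small $\epsilon$ this implies $|w'|+\beta\lesssim|\eta'|$. Therefore
$$\int_{-1}^1|F_\epsilon|\,dt\lesssim(1+\beta^4)\,|\eta'|^{1-D}\min\big(1,|\eta'|/\beta^2\big)\lesssim|\theta'|^{4-D}.$$
This is integrable if $d\ge5$.

For large $\theta_0$, these majorants vary by a bounded factor across a lattice cell. We may therefore write the sum as the integral of a step function and apply dominated convergence in two situations:

- to the $j$-th derivative at $t=-1$, using regions 1 and 2;
- for $d\ge6$, to the integral against $\varphi=\psi^{(j)}$ with $\psi\in C_c^\infty(-1,1)$, using all three regions and integrating by parts in region 1.

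To simplify the limit, write $\eta'=n\hat\eta$ with $|A\hat\eta|=1$ and $d\eta'=n^{k-q-1}dn\,d\hat\eta$. Rescale $w'$ by $\sqrt n$, and then $n$ by $2/|B\hat\eta|^2$. Define
$$g(y)=\big(1+(u^+y)^2\big)^{-(D+1)/2},\qquad \mathcal G(y)=\int d^qw\;g\big(y-\tfrac12|w|^2\big),$$
$$d\mu=\alpha\,(u^+)^2\big(\tfrac12|B\hat\eta|^2\big)^{\nu+2}\,dm\,d\hat\eta .$$
If $\mathcal L$ denotes either of the two operations above, we obtain
$$\lim_{\epsilon\to0}\mathcal L\big[\epsilon^{-\nu}f(\epsilon t)\big]=\int d\mu\int_0^\infty\frac{dn}{n^{\nu+1}}\;\mathcal L\big[\mathcal G(nt-\lambda)\big],\qquad\lambda=\lambda(\hat\eta). \tag{9}$$
The measure $\mu$ is positive and non-zero, and it is finite since $\nu\ge-2$. It is invariant under $\hat\eta\to-\hat\eta$, which reverses the sign of $\lambda$.

### 4.2. approaching the horizon

Introduce the fractional integral
$$I^\kappa h(y)=\frac1{\Gamma(\kappa)}\int_0^\infty n^{\kappa-1}h(y-n)\,dn ,$$
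with $I^0=1$ and $I^\kappa I^{\kappa'}=I^{\kappa+\kappa'}$. Polar coordinates in $w$ give $\mathcal G=(2\pi)^{q/2}I^{q/2}g$.

For the $j$-th derivative at $t=-1$, the $n$ integral in (9) equals $\Gamma(j-\nu)\,I^{j-\nu}\mathcal G^{(j)}(-\lambda)$. The total order of integration acting on $g^{(j)}$ is the positive integer
$$j-\nu+q/2=j-(d-5).$$
All these integrals converge absolutely, since $g^{(j)}=O(|y|^{-D-1-j})$. Hence, as $s\uparrow0$,
$$f^{(j)}(s)=\Big[(2\pi)^{q/2}\,\Gamma(j-\nu)\,P(x)+o(1)\Big]|s|^{\nu-j},\qquad P(x)=\int d\mu\;g^{(d-5)}(-\lambda). \tag{10}$$
Derivatives of negative order mean integrals from $-\infty$.

For $d=3,4,5$ the integrand is positive, so $P>0$.

For $d\geq5$ we use the Fourier transform $\hat g$. It is real and even, decays exponentially, and has $\hat g(0)>0$. The symmetry of $\mu$ gives
$$P=\frac1\pi\cos\frac{\pi(d-5)}2\;K,\qquad K(x)=\int d\mu\int_0^\infty d\xi\;\xi^{d-5}\,\hat g(\xi)\cos(\xi\lambda). \tag{11}$$

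We must exclude a cancellation in $K$ between different particles or directions. Write $\lambda=B\hat\eta\cdot x+\lambda_0$, and average $K$ over $x$ with a normalized Gaussian of width $T$. After rescaling $\xi$,
$$T^{d-4}\langle K\rangle_T=\int d\mu\int_0^\infty d\xi\;\xi^{d-5}\,\hat g(\xi/T)\cos(\xi\lambda_0/T)\,e^{-\xi^2|B\hat\eta|^2/2}.$$
Dominated convergence applies as $T\to\infty$, because $|B\hat\eta|^{2\nu+4}|B\hat\eta|^{4-d}=|B\hat\eta|^{d-2+q}$ is bounded. The limit is strictly positive, so $K$ is not identically zero.

The exponential decay of $\hat g$ makes $K$ real analytic. It is therefore non-zero on an open dense set, and so is $P$ for odd $d$.

If $\nu$ is not a non-negative integer, take $j=p$ in (10). Otherwise take $j=p+1$ and integrate once, which gives a logarithm. In both cases $f^{(p)}$ is unbounded wherever $P\neq0$. This proves part 3.

### 4.3. crossing the horizon

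For even $d\ge6$, (11) gives $P=0$, and we must look at both sides of $H$. Take $j=\lfloor\nu\rfloor+1$, a real $\varphi=\psi^{(j)}$, and
$$\Phi(\omega)=\int\varphi(t)e^{i\omega t}dt .$$
This function is $O(\omega^j)$ at zero and decays rapidly at infinity. The Gaussian integral over $w$ gives
$$\int\varphi(t)\,\mathcal G(nt-\lambda)\,dt=(2\pi)^{q/2-1}\int d\xi\;\hat g(\xi)\,(i\xi)^{-q/2}\,e^{-i\xi\lambda}\,\Phi(n\xi).$$
To justify this, insert $e^{-\delta|w|^2/2}$ and let $\delta\to0$, using $j>q/2$.

The $n$ and $\xi$ integrals in (9) now converge absolutely. Substituting $\omega=n|\xi|$ and using the symmetry of $\mu$, we find
$$\lim_{\epsilon\to0}\epsilon^{-\nu}\!\int f(\epsilon t)\varphi(t)\,dt=\frac{(2\pi)^{q/2}}{\pi}\,K(x)\;\mathrm{Re}\Big[e^{-i\pi q/4}\int_0^\infty\frac{\Phi(\omega)}{\omega^{\nu+1}}\,d\omega\Big]. \tag{12}$$

As a functional of $\psi$, the last factor is a homogeneous distribution. Its Fourier transform is a non-zero locally integrable function. By homogeneity it cannot vanish on $(-1,1)$, so we can choose $\psi$ to make it non-zero.

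If $f$ were $C^p$ near zero, it would equal a polynomial of degree less than $j$ plus $o(|s|^\nu)$. Since $\varphi$ annihilates such polynomials, the left side of (12) would vanish. Thus $f$ is not $C^p$ wherever $K\ne0$. Such points are dense in $H$, which proves part 4 and completes the proof of the theorem. ∎

## 5. THE NULL BRANE

### 5.1. explicit results

The null brane has $k=1$, $b=\theta e$, $a=L\theta e'$ and $\zeta=0$, where $e'$ is a unit vector orthogonal to $e$ and $L$ is the shift. Hence $q=0$ and $\nu=D-6$.

Take a body of mass $m$ with $v=0$, and let $D\ge6$ be even. There are two directions $\hat\eta=\pm1/L$, each of weight $1/L$. Then (10) gives, as $x^+\uparrow0$,
$$\partial_+^{D-6}\,\mathcal R_{+e+e}=\left[\frac{2\alpha m\,(u^+)^2}{L\,(2L^2)^{D-4}}\;g^{(D-6)}\!\Big(\frac{e\cdot x}{L}\Big)+o(1)\right]\log\frac1{|x^+|}. \tag{13}$$
The coefficient is non-zero at $e\cdot x=0$ for every $m$ and $L$. It does not depend on the position of the body, or on the distance from it in the other transverse directions.

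In $D=6$ the curvature itself diverges, although the collapse criterion of [4] shows no problem there.

Further circles can be included in $\Gamma$, and they leave $q=0$. For the ten-dimensional null brane with $9-d$ additional circles, the theorem gives the following behavior at $H$.

| $d$ | behavior of the curvature |
|---|---|
| 9 | $C^3$; the fourth derivative diverges logarithmically |
| 8 | $C^2$ but not $C^3$ |
| 7 | $C^1$; the second derivative diverges logarithmically |
| 6 | continuous but not $C^1$ |
| 5 | diverges logarithmically |
| 4 | diverges like $1/\lvert x^+\rvert$ |
| 3 | diverges like $1/\lvert x^+\rvert^2$ |

### 5.2. summary

Each additional non-compact dimension buys one derivative, and no finite number makes the field smooth. In particular, there is no smooth one-parameter family of exact solutions near $H$ whose first variation is the retarded field of massive matter. A related phenomenon is the failure of smoothness at null infinity caused by masses arriving from the infinite past [13].

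For large $d$ the singularity is weak, and it is compatible with the absence of collapse found in [4,6]. It does mean that terms with sufficiently many derivatives in the $\alpha'$ expansion cannot be assumed small near $H$. Whether string theory resums them is not decided here. I also leave open the nonlinear problem, and the exact regularity across $H$ when $d\ge6$ is even and $q>0$, where the theorem gives only upper and lower bounds.
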